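\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathscr F}
\newcommand{\mo}{\mathscr P}
\newcommand{\Qi}{\mathscr Q}
\newcommand{\Wh}{\mathscr W}
\newcommand{\Nn}{\mathcal N}
\newcommand{\law}{\mathcal L}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the asymptotic equivalence between\\
pure jump L\'evy processes and Gaussian white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

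\begin{document}
\maketitle

\begin{abstract}
Mariucci bounded the Le Cam distance between a Gaussian white noise experiment
and the continuous observation of a pure jump L\'evy process with unknown
L\'evy density. We give a short, self-contained proof of a stronger,
non-asymptotic form of this theorem. Her companion bound for high frequency
observations does not hold as stated. We prove a version with two corrections
and show by examples that neither can be omitted. All Markov kernels are explicit.
\end{abstract}

\section{Introduction}

Pure jump L\'evy processes model quantities that move by sudden shocks, and
their L\'evy measure $\nu$ records how often shocks of each size occur. Suppose
that $\nu=f\nu_0$, where $f$ is unknown and $\nu_0$ is a known, possibly
infinite, L\'evy measure with Lebesgue density $g>0$ on an interval $I$. One may
observe the whole path on $[0,T_n]$, or only its values at the times
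$i\Delta_n$, $0\le i\le n$, with $T_n=n\Delta_n\to\infty$ and $\Delta_n\to0$.
Call these experiments $\mo_n$ and $\Qi_n$. We wish to compare them with the
experiment $\Wh_n$ of observing
\begin{equation}\label{eq:wn}
 dy_t=\sqrt{f(t)}\,dt+\frac{dW_t}{2\sqrt{T_n\,g(t)}},\qquad t\in I.
\end{equation}

The comparison is in the sense of Le Cam \cite{LC}. For two experiments
$\mathscr E_i=(P_{i,f}:f\in\F)$, put
\[
 \delta(\mathscr E_1,\mathscr E_2)=\inf_K\sup_{f\in\F}\|KP_{1,f}-P_{2,f}\|_{TV},
 \qquad
 \Delta(\mathscr E_1,\mathscr E_2)=\delta(\mathscr E_1,\mathscr E_2)\vee
 \delta(\mathscr E_2,\mathscr E_1),
\]
where $K$ ranges over Markov kernels. When $\Delta$ tends to zero, the two
experiments have asymptotically the same attainable risks for bounded losses.

Nonparametric results of this kind began with Brown and Low \cite{BL} for
regression and Nussbaum \cite{N} for density estimation. Carter \cite{C} treated
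densities through multinomial counts. Brown, Carter, Low and Zhang \cite{BCLZ}
treated Poisson processes under sharp smoothness conditions, and Ray and
Schmidt-Hieber \cite{RS} found the order of the distance. For L\'evy processes,
after a discretization result in \cite{ELM}, Mariucci \cite{M} stated bounds for
$\Delta(\mo_n,\Wh_n)$ and $\Delta(\Qi_n,\Wh_n)$. They are Theorems 2.5 and 2.6
in the arXiv version of \cite{M}, to which all our references apply.

Our main purpose is to give a simpler proof of the first bound, in full
generality (Theorem \ref{th:cont}). As in \cite{M}, we group the data into
cells, take square roots or squares, and spread the result over $I$. In \cite{M}
this is carried out through a chain of auxiliary experiments, five lemmas and a
local limit theorem quoted from \cite{BCLZ}. Here there is one kernel in each
direction and no auxiliary experiment. Up to the error of the normal
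approximation, each kernel lands exactly in the target family, at a parameter
that Jensen's inequality traps between two approximations of $f$. This removes
the sufficiency argument, the Brownian bridge construction, the separate
treatment of the origin and one of the error terms. The normal approximation is
our only lemma. It follows from a pointwise inequality and four Poisson moments,
with no division into a central region and tails.

The second bound of \cite{M} cannot be proved as stated: it may tend to zero
while the distance does not (Examples \ref{ex:rough} and \ref{ex:mask}). We
obtain a corrected bound by comparing $\Qi_n$ directly with $\mo_n$
(Theorem \ref{th:disc}), so that the Bernoulli and multinomial approximations
of \cite{M} are not needed.

Several ingredients are borrowed. The cells and the spreading functions come
from \cite{C,M}. The randomized square root, its inversion by rounding and the
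statement of Lemma \ref{le:root} are from \cite[Theorem 4 and Remark 4]{BCLZ},
whose proof also uses Stirling's formula and a multiple of our function $\psi$.
Carter \cite{C} and Ouimet \cite{O} bound such distances by an expected
log-likelihood ratio, restricted to a central region. Completing data with a
conditional law that is free of the parameter is Le Cam's idea of approximate
sufficiency \cite{LC}; we estimate the error by the Poincar\'e inequality for
Poisson processes \cite{Wu,LP}.

Section \ref{sec:main} gives the setting and the statements, and
Section \ref{sec:ex} the examples. These are proved in
Sections \ref{sec:proofs} and \ref{sec:exproofs} respectively. The classical
facts that we use are stated in the Appendix.

\section{Assumptions and main results}\label{sec:main}

\subsection{The parameter space}

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product
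of $L_2(\nu_0)$. Call a Borel function $f:I\to(0,\infty)$ \emph{admissible} if
$\|\sqrt f-1\|<\infty$. Throughout, $\F$ is a class of admissible functions.

A \emph{discretization} consists of a number $\varepsilon_m\ge0$, a finite Borel
partition $(J_j)$ of $I_m:=I\setminus[-\varepsilon_m,\varepsilon_m]$ with masses
$w_j:=\nu_0(J_j)\in(0,\infty)$, and functions $V_j\ge0$ such that
\begin{equation}\label{eq:V}
 \int V_j\,d\nu_0=1,\qquad \sum_j w_jV_j=\I_{I_m}.
\end{equation}
The discretizations of \cite{M}, which we call \emph{quantile discretizations},
are a special case. They have $m-1$ intervals of equal mass $\mu_m$ to the right
of the origin and $m-1$ intervals of equal mass $\mu_m^-$ to the left; an empty
side is omitted. Between the barycentres of two adjacent cells, the two
corresponding $V_j$ pass continuously between $0$ and $1/w_j$. If $g$ is
constant on the union of the two cells, they may be taken linear there, and we
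do so in the examples.

For $f\in\F$ let
\[
 a_j=\frac1{w_j}\int_{J_j}\sqrt f\,d\nu_0,\qquad
 b_j=\Big(\frac1{w_j}\int_{J_j}f\,d\nu_0\Big)^{1/2},
\]
and define, on $I_m$, the approximations
$\widehat{\sqrt f}_m=\sum_jw_jV_ja_j$ and $\hat f_m=\sum_jw_jV_jb_j^2$.
The error terms of \cite{M} are
\begin{gather*}
 A_m^2(f)=\int_{I_m}\Big(\widehat{\sqrt f}_m-\sqrt f\Big)^2d\nu_0,\qquad
 H_m^2(f)=\int_{I_m}\Big(\sqrt{\hat f_m}-\sqrt f\Big)^2d\nu_0,\\
 B_m^2(f)=\sum_jw_j(b_j-a_j)^2,\qquad
 C_m^2(f)=\int_{I\setminus I_m}\big(\sqrt f-1\big)^2d\nu_0,
\end{gather*}
together with $L_2(f,\hat f_m)^2=\int_{I_m}(f-\hat f_m)^2d\nu_0$. We also set
\[
 \rho_n^2=\frac1{T_n}\sum_j\frac1{w_j},
\]
which equals $\frac{m-1}{T_n}\big(\frac1{\mu_m}+\frac1{\mu_m^-}\big)$ for a
quantile discretization. With $m=m_n$, the hypotheses of \cite{M} are as follows.
\begin{itemize}
 \item[(H1)] $\kappa\le f\le M$ for all $f\in\F$, for some constants $\kappa,M>0$.
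 \item[(H2)] $\sup_{f\in\F}\|\sqrt f-1\|<\infty$.
 \item[(C1)] $T_n\sup_{f\in\F}L_2(f,\hat f_m)^2\to0$.
 \item[(C2)] $T_n\sup_{f\in\F}\big(A_m^2(f)+B_m^2(f)+C_m^2(f)\big)\to0$.
 \item[(C2$'$)] Condition (C2) holds with $nC_m^2(f)$ in place of $C_m^2(f)$.
\end{itemize}
Since $\nu_0(I_m)<\infty$, (H1) and (C2) imply (H2). Admissibility is therefore
not an additional restriction.

\subsection{Definition of the experiments}

For admissible $f$, let $P_t^f$ be the law on $[0,t]$ of the L\'evy process with
triplet
\[
 \Big(\int_{|y|\le1}y\,(f(y)-1)\,\nu_0(dy),\ 0,\ f\nu_0\Big).
\]
Then $\mo_n=(P_{T_n}^f:f\in\F)$, and $\Qi_n$ is its image under sampling at the
times $i\Delta_n$. The path and its jumps determine each other by a formula that
does not involve $f$ (Fact \ref{fa:levy}). We thus identify $P_t^f$ with the law
of a Poisson process on $[0,t]\times I$ of intensity $ds\otimes f\nu_0$. The
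finite variation models of \cite{M} differ from $\mo_n$ and $\Qi_n$ by a known
linear drift, so all results below apply to them as well.

Observing \eqref{eq:wn} amounts to observing $Y(h)=\int_Ih(t)g(t)(dy_t-dt)$ for
$h\in L_2(\nu_0)$. This is a Gaussian process with
\begin{equation}\label{eq:Y}
 \E Y(h)=\langle h,\sqrt f-1\rangle,\qquad
 \operatorname{Cov}\big(Y(h),Y(h')\big)=\frac{\langle h,h'\rangle}{4T_n}.
\end{equation}
We denote its law by $\W_n^f$, so that $\Wh_n=(\W_n^f:f\in\F)$.

\subsection{Main results}

\begin{theorem}\label{th:cont}
There is an absolute constant $c$ with the following property. If
$f\ge\kappa>0$ for all $f\in\F$, then for every $n$ and every discretization,
\begin{equation}\label{eq:cont}
 \Delta(\mo_n,\Wh_n)\le
 \sqrt{T_n}\,\sup_{f\in\F}\big(A_m(f)+H_m(f)+C_m(f)\big)
 +\frac{c\,\rho_n}{\sqrt\kappa}.
\end{equation}
\end{theorem}

Both $f$ and $\hat f_m$ are at least $\kappa$ on $I_m$, so
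$H_m(f)\le L_2(f,\hat f_m)/(2\sqrt\kappa)$. For quantile discretizations
satisfying (H1), (C1) and (C2) we therefore obtain
\[
 \Delta(\mo_n,\Wh_n)=O\bigg(\sqrt{T_n}\sup_{f\in\F}
 \big(A_m(f)+C_m(f)+L_2(f,\hat f_m)\big)
 +\sqrt{\frac m{T_n}\Big(\frac1{\mu_m}+\frac1{\mu_m^-}\Big)}\bigg).
\]
This is \cite[Theorem 2.5]{M}, without its term in $B_m(f)$.

For discrete observations one more quantity is needed. Let $X$ be the endpoint
of a path with law $P_{\Delta_n}^1$, where $1$ is the constant function, and put
\[
 D_n^2(f)=\inf_\phi\int_I
 \E\Big[\big(\phi(X+y)-\phi(X)-\sqrt{f(y)}+1\big)^2\Big]\nu_0(dy),
\]
the infimum being over bounded Borel functions $\phi:\R\to\R$. It measures how
far the contribution of a jump $y$ to the likelihood is obscured by the other
jumps in the same increment.

\begin{theorem}\label{th:disc}
For every $n$,
\begin{equation}\label{eq:disc}
 \Delta(\mo_n,\Qi_n)\le
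 2\sup_{f\in\F}\Big(\sqrt{n\Delta_n^2}\,\|\sqrt f-1\|^2+\sqrt{T_n}\,D_n(f)\Big).
\end{equation}
The right-hand side is $O(\sqrt{n\Delta_n^2})$ if \textup{(H1)}, \textup{(H2)}
and one of the following conditions hold:
\begin{itemize}
 \item[\textup{(a)}] $\nu_0$ is finite;
 \item[\textup{(b)}] for some $\gamma\in(0,1]$, the functions in $\F$ have
 uniformly $\gamma$-H\"older derivatives and
 $\int(1\wedge|y|^{1+\gamma})\,\nu_0(dy)<\infty$.
\end{itemize}
\end{theorem}

For $\gamma=1$, the integral in (b) is finite for every L\'evy measure. The
triangle inequality now gives the bound for discrete observations.

\begin{corollary}\label{co:disc}
Under \textup{(H1)} and \textup{(H2)},
\begin{equation}\label{eq:cor}
 \Delta(\Qi_n,\Wh_n)=O\Big(\sqrt{n\Delta_n^2}+\rho_n+
 \sqrt{T_n}\sup_{f\in\F}\big(A_m(f)+H_m(f)+C_m(f)+D_n(f)\big)\Big).
\end{equation}
In cases \textup{(a)} and \textup{(b)}, the term $D_n(f)$ may be deleted.
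\end{corollary}

\begin{remark}
Theorem 2.6 of \cite{M} asserts that, under (H1), (C1) and (C2$'$), the distance
$\Delta(\Qi_n,\Wh_n)$ is at most a constant multiple of
\begin{multline}\label{eq:claim}
 \nu_0(I_m)\sqrt{n\Delta_n^2}+\frac{m\ln m}{\sqrt n}
 +\Big(n\sqrt{\Delta_n}\sup_{f\in\F}C_m(f)\Big)^{1/2}\\
 +\sqrt{T_n}\sup_{f\in\F}\big(A_m(f)+B_m(f)+H_m(f)\big).
\end{multline}
Under those hypotheses, \eqref{eq:claim} dominates every term of \eqref{eq:cor}
except $\rho_n$ and $\sqrt{T_n}D_n(f)$. These two terms correspond to two gaps
in the proof in \cite{M}. First, the estimate $m\ln m/\sqrt n$ of \cite{C}
requires comparable cell probabilities, whereas here one probability is close
to $1$ and the others are of order $\Delta_n\mu_m$. Second, Lemma 4.8 of
\cite{M} subtracts an independent copy of the small jumps, which does not remove
them.
\end{remark}

\section{Examples}\label{sec:ex}

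We first return to the models studied in \cite[Section 3]{M}.

\begin{ex}[The three models of \cite{M}]\label{ex:three}
Consider
\begin{enumerate}
 \item $g=1$ on $[0,1]$, with (H1) and uniformly $\gamma$-H\"older derivatives;
 \item $g(x)=x^{-1}$ on $(0,1]$, with $f(x)=e^{-\lambda x}$, $0<\lambda\le\lambda_0$;
 \item $g(x)=x^{-2}$ on $(0,\infty)$, with $f(x)=2-e^{-\lambda x^3}$,
 $0<\lambda\le\lambda_0$.
\end{enumerate}
In each case $\Delta(\mo_n,\Qi_n)=O(\sqrt{n\Delta_n^2})$. If
$\Delta_n=n^{-\beta}$, the two sampling schemes are thus asymptotically
equivalent for all $\beta\in(\frac12,1)$. For the third model, the range stated
in \cite{M} is $\beta\in(\frac34,1)$. We do not claim the rates that \cite{M}
derives from \eqref{eq:claim}.
\end{ex}

The next two examples show that each of our two corrections is needed. Both use
quantile discretizations.

\begin{ex}[The term $\rho_n$]\label{ex:rough}
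There is a model satisfying (H1), (C1) and (C2$'$) in which \eqref{eq:claim} and
$\sqrt{T_n}\sup_fD_n(f)$ tend to zero, while
$\liminf_n\Delta(\Qi_n,\Wh_n)\ge\frac12$.
\end{ex}

\begin{ex}[The term $D_n$]\label{ex:mask}
There is a model satisfying (H1), (C1) and (C2$'$) in which \eqref{eq:claim} and
$\rho_n$ tend to zero, while $\limsup_n\Delta(\Qi_n,\Wh_n)\ge\frac12$. Here
$\Delta(\mo_n,\Wh_n)\to0$ by Theorem \ref{th:cont}. Hence the equivalence of
$\mo_n$ and $\Qi_n$ in \cite[Corollary 2.7]{M} also needs a further hypothesis,
such as (a) or (b).
\end{ex}

\section{Proofs of the main results}\label{sec:proofs}

We write $T=T_n$, $\tau=\Delta_n$, $\law(\cdot)$ for the law of a random
variable and $H$ for the Hellinger distance.

\subsection{Proof of Theorem \ref{th:cont}}

The proof has three steps.
\begin{itemize}
 \item Step 1: turn the jumps into a white noise, with a parameter $u^2$ in
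 place of $f$.
 \item Step 2: turn the white noise into jumps, with a parameter $v^2$ in place
 of $f$.
 \item Step 3: observe that $u$ and $v$ lie between $\widehat{\sqrt f}_m$ and
 $\sqrt{\hat f_m}$.
\end{itemize}
The only error in the first two steps comes from the following approximation.

\begin{lemma}\label{le:root}
Let $N$ be Poisson with mean $\lambda>0$ and let $U$ be an independent uniform
variable on $(0,1)$. For an absolute constant $c$,
\[
 H^2\Big(\law\big(\sqrt{N+U}\big),\ \Nn\big(\sqrt\lambda,\tfrac14\big)\Big)
 \le\frac{c^2}\lambda .
\]
\end{lemma}

\begin{proof}
Since $H^2\le2$, we may assume $\lambda\ge1$. At the point $\sqrt s$, with $s>0$
and $k=\lfloor s\rfloor$, the ratio of the two densities is
\[
 R(s)=\sqrt{2\pi s}\;\frac{e^{-\lambda}\lambda^k}{k!}\;
 e^{2(\sqrt s-\sqrt\lambda)^2}.
\]
For all $s>0$ and all integers $k\ge0$ we have
$\sqrt{2\pi s}\,s^ke^{-s}\le k!\,e^{1/(k+1)}$. Indeed, the left-hand side is
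largest at $s=k+\frac12$. Its value there is $\sqrt{\pi/e}$ if $k=0$. If
$k\ge1$, it is at most $\sqrt{2\pi k}\,(k/e)^ke^{1/(4k)}\le k!\,e^{1/(4k)}$, by
Stirling's inequality. Consequently
\[
 \ln R(s)\le\frac1{k+1}+(s-k)\ln\frac s\lambda+\lambda\,\psi\Big(\frac s\lambda\Big),
 \qquad \psi(t):=2(\sqrt t-1)^2-t\ln t+t-1 .
\]
Near zero, $\psi(1+x)=-x^3/12+O(x^4)$. The function
$x^{-4}\big(\psi(1+x)+x^3/12\big)$ thus extends continuously to $[-1,\infty)$.
It vanishes at infinity, so it is bounded by a constant $c_0>0$. Put
$\xi=N+U-\lambda$. By Fact \ref{fa:dist} and $\ln(1+x)\le x$,
\[
 H^2\le\E\ln R(N+U)\le
 \E\frac1{N+1}+\frac{\E[U\xi]}\lambda-\frac{\E\xi^3}{12\lambda^2}
 +c_0\frac{\E\xi^4}{\lambda^3}.
\]
The first four central moments of $N$ are $0$, $\lambda$, $\lambda$ and
$3\lambda^2+\lambda$. Hence $\E[U\xi]=\frac13$, $\E\xi^3\ge0$ and
$\E\xi^4\le8(3\lambda^2+\lambda+1)\le40\lambda^2$. Finally,
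$\E(N+1)^{-1}=(1-e^{-\lambda})/\lambda\le1/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cont}]
Put $\eta=c\rho_n/\sqrt\kappa$. Let $N_j$, $U_j$, $Z_j$ be independent and
respectively Poisson with mean $\lambda_j\ge\kappa Tw_j$, uniform on $(0,1)$,
and $\Nn(\sqrt{\lambda_j},\frac14)$. The map $z\mapsto\lfloor z^2\rfloor$ sends
$\sqrt{N_j+U_j}$ to $N_j$, so Lemma \ref{le:root} and Fact \ref{fa:dist} give
\begin{equation}\label{eq:swap}
 \big\|\law\big((N_j)_j\big)-\law\big((\lfloor Z_j^2\rfloor)_j\big)\big\|_{TV}
 \le\big\|\law\big((\sqrt{N_j+U_j})_j\big)-\law\big((Z_j)_j\big)\big\|_{TV}
 \le\eta .
\end{equation}
Fix $f\in\F$ and note that $\sqrt\kappa\le a_j\le b_j$. Let $u=v=1$ on
$I\setminus I_m$, and on $I_m$ let
\[
 u=\sum_jw_jV_jb_j,\qquad v=\Big(\sum_jw_jV_ja_j^2\Big)^{1/2}.
\]
Both $u^2$ and $v^2$ are admissible. The kernels below do not depend on $f$.

\emph{Step 1.} By Jensen's inequality and \eqref{eq:V},
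$\sum_jw_j\langle V_j,h\rangle^2\le\sum_jw_j\int h^2V_j\,d\nu_0\le\|h\|^2$.
So there is a centred Gaussian process $G$ on $L_2(\nu_0)$ with covariance
\[
 \frac1{4T}\Big(\langle h,h'\rangle
 -\sum_jw_j\langle V_j,h\rangle\langle V_j,h'\rangle\Big).
\]
Count the jumps with size in $J_j$ and call this number $N_j$. Draw the $U_j$
and $G$ independently, put $z_j=\sqrt{N_j+U_j}$, and return the process
\[
 h\longmapsto\sum_j\Big(\sqrt{w_j/T}\,z_j-w_j\Big)\langle V_j,h\rangle+G(h).
\]
The $N_j$ are independent Poisson variables with means $Tw_jb_j^2$. By
\eqref{eq:swap}, at a cost $\eta$ in total variation we may replace the $z_j$ by
independent $\Nn(\sqrt{Tw_j}\,b_j,\frac14)$ variables. The output is then
Gaussian with mean $\langle h,u-1\rangle$ and covariance
$\langle h,h'\rangle/(4T)$. By \eqref{eq:Y}, its law is $\W_n^{u^2}$.

\emph{Step 2.} From $Y$, compute $Z_j=\sqrt{T/w_j}\,\big(Y(\I_{J_j})+w_j\big)$.
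For each $j$, draw $\lfloor Z_j^2\rfloor$ independent points of $[0,T]\times I$
from the probability measure $T^{-1}ds\otimes V_j\nu_0$. Return all these
points, together with an independent Poisson process of intensity
$ds\otimes\nu_0|_{I\setminus I_m}$. The $Z_j$ are independent
$\Nn(\sqrt{Tw_j}\,a_j,\frac14)$ variables. By \eqref{eq:swap}, at a cost $\eta$
we may replace the $\lfloor Z_j^2\rfloor$ by independent Poisson variables with
means $Tw_ja_j^2$. The output is then a Poisson process of intensity
$ds\otimes v^2\nu_0$, that is, its law is $P_T^{v^2}$.

\emph{Step 3.} At each point of $I_m$, the numbers $w_jV_j$ are probability
weights. Since $a_j\le b_j$, Jensen's inequality shows that $u$ and $v$ both lie
between
\[
 \sum_jw_jV_ja_j=\widehat{\sqrt f}_m\qquad\text{and}\qquad
 \Big(\sum_jw_jV_jb_j^2\Big)^{1/2}=\sqrt{\hat f_m}.
\]
Hence $\|u-\sqrt f\|$ and $\|v-\sqrt f\|$ are at most $A_m(f)+H_m(f)+C_m(f)$. By
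Facts \ref{fa:dist} and \ref{fa:hell},
\[
 \|\W_n^{u^2}-\W_n^f\|_{TV}\le\sqrt T\,\|u-\sqrt f\|,\qquad
 \|P_T^{v^2}-P_T^f\|_{TV}\le\sqrt T\,\|v-\sqrt f\|.
\]
Adding $\eta$ and taking the supremum over $f$ proves \eqref{eq:cont}.
\end{proof}

\subsection{Proof of Theorem \ref{th:disc}}

Sampling the path shows that $\delta(\mo_n,\Qi_n)=0$. For the other direction we
proceed as follows.
\begin{itemize}
 \item Step 1: join the observations by bridges of the reference process, and
 bound the error by a variance.
 \item Step 2: estimate this variance by the Poincar\'e inequality.
 \item Step 3: show that $\sup_fD_n^2(f)=O(\tau)$ in cases (a) and (b).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:disc}]
Expectations are taken under $P_\tau^1$. Write $r=\sqrt f-1$ and
$L=dP_\tau^f/dP_\tau^1$, and recall that $X$ is the endpoint of the path.

\emph{Step 1.} For each observed increment $x$, draw independently a path from
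the conditional law $P_\tau^1(\,\cdot\mid X=x)$, and concatenate the $n$ pieces.
When the parameter is $f$, these pieces are independent and their common law
$\tilde P$ has density $\E[L\mid X]$ with respect to $P_\tau^1$. The pieces of
the true path are independent with law $P_\tau^f$.

Let $\alpha=\E[\sqrt L\mid X]$ and $\beta=\E[L\mid X]^{1/2}$, so that
$0\le\alpha\le\beta$. For any bounded Borel $\phi$,
\begin{align*}
 H^2(\tilde P,P_\tau^f)&=2\,\E[\beta^2-\alpha\beta]\le2\,\E[\beta^2-\alpha^2]\\
 &=2\,\E\big[(\sqrt L-\alpha)^2\big]\le2\Var\big(\sqrt L-\phi(X)\big),
\end{align*}
because $\alpha$ is the best mean square approximation of $\sqrt L$ by a
function of $X$.

\emph{Step 2.} By Fact \ref{fa:levy}, adding a jump of size $y$ turns $X$ into
$X+y$ and $L$ into $f(y)L$. It therefore changes $\sqrt L-\phi(X)$ by
\[
 (\sqrt L-1)\,r(y)-\big(\phi(X+y)-\phi(X)-r(y)\big).
\]
By Fact \ref{fa:hell}, $\E[(\sqrt L-1)^2]\le\tau\|r\|^2$. Applying
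Fact \ref{fa:poincare} and taking the infimum over $\phi$, we get
\[
 H^2(\tilde P,P_\tau^f)\le4\tau^2\|r\|^4+4\tau D_n^2(f).
\]
Fact \ref{fa:dist}, applied to the $n$ pieces, gives \eqref{eq:disc}.

\emph{Step 3.} All constants are now uniform over $\F$. In case (a), the path
has no jump except on an event of probability at most $\tau\nu_0(I)$. When there
is no jump, $X$ equals a constant $x_0$. Take $\phi(x_0+y)=r(y)$ for
$y\in I\setminus\{0\}$, and $\phi=0$ elsewhere. Then $\phi(X+y)-\phi(X)-r(y)$ is
bounded, and it vanishes when $X=x_0$ and $y\ne0$. Thus $D_n^2(f)=O(\tau)$.

In case (b) we may assume that $\nu_0$ is infinite, so that $0$ lies in the
closure of $I$. As $f$ is bounded and $f'$ is H\"older, the mean value theorem
on intervals of a fixed length shows that $f'$ is bounded. Hence $r$ is bounded,
with a bounded $\gamma$-H\"older derivative. Extend $r$ to a function $\phi$ on
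$\R$ with the same properties: beyond a finite endpoint of $I$, use the tangent
line multiplied by a fixed smooth cutoff. Since $\|r\|<\infty$ and $\nu_0$ has
infinite mass near $0$, we have $\phi(0)=0$. So the expression
\[
 d(x,y):=\phi(x+y)-\phi(x)-\phi(y)=\int_0^y\big(\phi'(x+s)-\phi'(s)\big)ds
\]
is symmetric, bounded and $O\big(|y|(1\wedge|x|)^\gamma\big)$. Let $p=1+\gamma$
and $\omega(x)=1\wedge|x|^p$. For $|y|\le|x|$ we obtain
\[
 d(x,y)^2=O\big((1\wedge|y|)^2(1\wedge|x|)^{2\gamma}\big)
 =O\big(\omega(x)\omega(y)\big).
\]
By symmetry the last bound holds for all $x$ and $y$. As
$\int\omega\,d\nu_0<\infty$, it follows that $D_n^2(f)=O(\E\,\omega(X))$.

Except on an event of probability $O(\tau)$, $X$ is the compensated sum $S$ of
the jumps $y_i$ with $|y_i|\le1$. Since $1<p\le2$, the Burkholder--Davis--Gundy
inequality gives
\[
 \E|S|^p\le c_p\,\E\Big[\Big(\sum_iy_i^2\Big)^{p/2}\Big]
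 \le c_p\,\E\sum_i|y_i|^p=c_p\,\tau\int_{|y|\le1}|y|^p\,\nu_0(dy).
\]
Hence $\E\,\omega(X)=O(\tau)$. In both cases
$\sqrt T\,D_n(f)=O(\sqrt{n\tau^2})$, and (H2) bounds the other term of
\eqref{eq:disc}.
\end{proof}

\section{Proofs of the examples}\label{sec:exproofs}

\subsection{Proof of Example \ref{ex:three}}

The first model falls under (a). In the other two, (H1) holds and $f''$ is
bounded uniformly in $\lambda\le\lambda_0$. Moreover
$|\sqrt{f(x)}-1|=O(1\wedge x)$, which gives (H2). So (b) applies with
$\gamma=1$.\qed

\subsection{Proof of Example \ref{ex:rough}}

We use the known failure of equivalence on rough classes \cite{ES,BZ,RS}, which
we verify here by the usual second moment argument \cite{IS}. Let $g=1$ on
$I=[1,2]$, and let $\F$ consist of all $f:I\to[\frac12,\frac32]$ with
$|f(x)-f(y)|\le2|x-y|^{1/10}$. Take $T=n^{1/40}$, $m=\lceil n^{1/4}\rceil$ and
$\varepsilon_m=1/m$. Then $C_m=0$. The quantities $A_m$, $B_m$, $H_m$ and
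$L_2(f,\hat f_m)$ are $O(m^{-1/10})$, since they compare local averages at scale
$1/m$. So (H1), (C1) and (C2$'$) hold, and \eqref{eq:claim} is $O(n^{-1/80})$.
By Theorem \ref{th:disc}(a), $\sqrt T\sup_fD_n(f)\to0$.

Cut $I$ into $k=\lceil T^2\rceil$ equal intervals. For $\sigma\in\{-1,1\}^k$,
define $f_\sigma$ on the $i$th interval by
\[
 f_\sigma(x)=1+\tfrac12k^{-1/10}\sigma_i\sin(2\pi kx).
\]
We have $|f_\sigma(x)-f_\sigma(y)|\le k^{-1/10}(1\wedge\pi k|x-y|)$, so
$f_\sigma\in\F$. Let $L_\sigma=dP_T^{f_\sigma}/dP_T^1$. By Fact \ref{fa:levy},
under $P_T^1$ we have
$\E[L_\sigma L_{\sigma'}]=\exp(T\langle f_\sigma-1,f_{\sigma'}-1\rangle)$, whence
\[
 \E\Big[\Big(2^{-k}\sum_\sigma L_\sigma\Big)^2\Big]
 =\cosh\big(Tk^{-6/5}/8\big)^k\le\exp\big(T^2k^{-7/5}\big)\longrightarrow1 .
\]
Thus the total variation distance between $P_T^1$ and the uniform mixture of the
$P_T^{f_\sigma}$ tends to $0$. The same is then true in $\Qi_n$.

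In $\Wh_n$, the variable $Y(1)$ has standard deviation $1/(2\sqrt T)$, and its
mean is $0$ when $f=1$. Since $\int f_\sigma\,d\nu_0=1$, its mean under
$f_\sigma$ is $-\frac12\|\sqrt{f_\sigma}-1\|^2$, which has exact order
$k^{-1/5}\sim T^{-2/5}$. So the corresponding distance in $\Wh_n$ tends to $1$,
and Fact \ref{fa:test} concludes the proof.\qed

\subsection{Proof of Example \ref{ex:mask}}

We hide the informative jumps behind a much larger number of slightly smaller
ones. Let $I=(0,1]$, $T_n=n^{1/4}$ and $m=\lceil n^{1/12}\rceil$. Fix a smooth
probability density $\theta$ with compact support in $(2,3)$.

\emph{Construction.} Put $e_0=1$. For $k=1,2,\dots$ in turn, set
\[
 s_k=1+k+q_1+\dots+q_{k-1},\qquad h_k=\exp(-s_k^2),
\]
and choose $n_k$, $q_k$, $e_k$ as follows. First take $n_k$ with
$T_{n_k}h_k^2\ge k$. Let $R_k$ and $S_k$ be independent compound Poisson
variables with L\'evy measures $\Delta_{n_k}h_k\theta(x)dx$ and
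$\Delta_{n_k}q_k\I_{(1,2]}(x)dx$. Take $q_k\ge1$ so large that
\begin{equation}\label{eq:mask}
 \|\law(S_k+R_k)-\law(S_k)\|_{TV}\le\frac1{k\,n_k}.
\end{equation}
To see that this is possible, note that a sum of $N$ independent uniform
variables on $(1,2]$ has a unimodal density whose maximum tends to $0$ as
$N\to\infty$. A shift by $x$ moves its law by at most $|x|$ times this maximum.
Conditioning on $R_k$ and on the number of jumps of $S_k$, we see by dominated
convergence that the left-hand side of \eqref{eq:mask} tends to $0$ as
$q_k\to\infty$. Finally take $0<e_k\le e_{k-1}/3$ with $q_ke_k^2\le2^{-k}$.

Let $g=q_k/e_k$ on $(e_k,2e_k]$, $g=1/e_k$ on $(2e_k,3e_k]$, and $g=1$
elsewhere. Then $\int x^2g(x)dx<\infty$, so $\nu_0$ is a L\'evy measure. Let
$\F$ consist of the constant $1$ and the functions $f_k(x)=1+h_k\theta(x/e_k)$,
$k\ge1$. Condition (H1) holds.

\emph{The bounds tend to zero.} For large $m$, put $\varepsilon_m=2e_k$, where
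$k$ is the largest index with $s_k\le\ln m$. Then $\varepsilon_m\to0$ and
$1\le\nu_0(I_m)\le s_k\le\ln m$. In particular $\mu_m=O(m^{-1}\ln m)$ and
$\rho_n\le m/\sqrt{T_n}\to0$.

If $l>k$, then $f_l=1$ on $I_m$ and
$C_m(f_l)=O(h_{k+1})=O\big(e^{-(\ln m)^2}\big)$. If $l\le k$, then $C_m(f_l)=0$.
In the variable $x/e_l$, the measure $\nu_0$ is Lebesgue measure on $(2,3]$, and
the cells near the support of $\theta$ have length $\mu_m$. There our two
approximations interpolate linearly the cell averages of $f_l$ and $\sqrt{f_l}$;
elsewhere they are exact. These averages are within $O(\mu_m^2)$ of the values
at the midpoints. So $A_m$, $B_m$, $H_m$ and $L_2(f,\hat f_m)$ are $O(\mu_m^2)$,
uniformly over $\F$. Since $\sqrt{T_n}\,\mu_m^2=O(n^{-1/24}\ln^2n)$ and
$\sqrt{n\Delta_n^2}=n^{-1/4}$, Conditions (C1) and (C2$'$) hold and
\eqref{eq:claim} tends to zero.

\emph{The distance does not.} Take $n=n_k$. An increment under the parameter $1$
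has the law of $e_kS_k+Z$, for some independent variable $Z$. Under $f_k$ it has
the law of $e_k(S_k+R_k)+Z$. By \eqref{eq:mask}, the two laws in $\Qi_{n_k}$ are
within $1/k$ in total variation. On the other hand
$T_{n_k}\|\sqrt{f_k}-1\|^2\to\infty$, so the distance between $\W_{n_k}^1$ and
$\W_{n_k}^{f_k}$ tends to $1$. Fact \ref{fa:test} concludes the proof.\qed

\appendix
\section{Background}

\subsection{Le Cam theory of statistical experiments}

We use the conventions $\|P-Q\|_{TV}=\sup_A|P(A)-Q(A)|$ and
$H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Markov kernels do not increase the total
variation distance.

\begin{fact}[{\cite[Section 2.4]{T}}]\label{fa:dist}
We have $\|P-Q\|_{TV}\le H(P,Q)$ and
$H^2(\bigotimes_iP_i,\bigotimes_iQ_i)\le\sum_iH^2(P_i,Q_i)$. If $P\ll Q$, then
$H^2(P,Q)\le\int\ln\frac{dP}{dQ}\,dP$.
\end{fact}

The next fact follows from the triangle inequality.

\begin{fact}\label{fa:test}
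For $i=1,2$, let $\bar P_i$ be a finite mixture of the laws in $\mathscr E_i$,
with the same parameters and weights in both experiments. For every $f\in\F$,
\[
 2\,\delta(\mathscr E_1,\mathscr E_2)\ge
 \|P_{2,f}-\bar P_2\|_{TV}-\|P_{1,f}-\bar P_1\|_{TV}.
\]
\end{fact}

\subsection{L\'evy processes}

\begin{fact}[{\cite[Theorems 19.2, 33.1 and 33.2]{S}}]\label{fa:levy}
Let $f$ be admissible. Under $P_t^f$, the times and sizes $(t_i,y_i)$ of the
jumps form a Poisson process of intensity $ds\otimes f\nu_0$, and almost surely
the path is
\[
 x_s=\lim_{\epsilon\downarrow0}\Big(\sum_{t_i\le s,\ |y_i|>\epsilon}y_i
 -s\int_{\epsilon<|y|\le1}y\,\nu_0(dy)\Big).
\]
Moreover $P_t^f\ll P_t^1$ and, $P_t^1$-almost surely,
\[
 L^f:=\frac{dP_t^f}{dP_t^1}=\lim_{\epsilon\downarrow0}\,
 \exp\Big(-t\int_{|y|>\epsilon}(f-1)\,d\nu_0\Big)\prod_{|y_i|>\epsilon}f(y_i).
\]
\end{fact}

\begin{fact}\label{fa:hell}
For admissible $f_1$ and $f_2$, with $d=\|\sqrt{f_1}-\sqrt{f_2}\|$,
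\[
 H^2(P_t^{f_1},P_t^{f_2})=2-2e^{-td^2/2}\le td^2,\qquad
 H^2(\W_n^{f_1},\W_n^{f_2})=2-2e^{-T_nd^2/2}\le T_nd^2 .
\]
\end{fact}

The second identity is the usual formula for a Gaussian shift. For the first,
$\sqrt{f_1f_2}$ is admissible because it lies between $f_1$ and $f_2$, and
Fact \ref{fa:levy} gives $\sqrt{L^{f_1}L^{f_2}}=e^{-td^2/2}L^{\sqrt{f_1f_2}}$.
It remains to take expectations.

\begin{fact}[Poincar\'e inequality \cite{Wu,LP}]\label{fa:poincare}
Let $\Pi$ be a Poisson process with $\sigma$-finite intensity $\Lambda$, and let
$F(\Pi)$ be square integrable. Then
\[
 \Var F(\Pi)\le\int\E\big[\big(F(\Pi+\delta_z)-F(\Pi)\big)^2\big]\Lambda(dz).
\]
\end{fact}

\end{document}
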